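\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Or}{\mathcal{O}_r}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hd}{\mathcal{H}^{\dag}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\wt}{\widetilde}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic confluence by Newton interpolation]
{$p$-Adic Confluence of $q$-Difference Equations\\ by Newton Interpolation}
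\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pulita's Propagation Theorem, and of the resulting
equivalence between Taylor admissible $q$-difference equations and differential
equations on a $p$-adic affinoid. We read the generic $q$-Taylor solution as the
Newton series interpolating the iterates of the equation. The identities needed
for the theorem are then evident along the orbits of $x\mapsto qx$, and they hold
everywhere because such an orbit accumulates at its starting point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note derives the main theorem of \cite{Pu08} from two elementary facts:
Newton's interpolation formula and the principle of isolated zeros.

\subsection*{The statement: propagation and confluence}
Let $X$ be an affinoid of the $p$-adic affine line, and let $q$ be close to $1$
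and not a root of unity. An equation $Z(qx)=A(x)Z(x)$ on $X$ has a generic Taylor
solution $Y(x,y)$. Suppose that it converges for $|x-y|<r$, where
\[
|q-1|\,s_X<r\leq r_X ,
\]
the constants $s_X$ and $r_X$ measuring the size of $X$ and of its holes
(Section \ref{s:not}). The Propagation Theorem \cite[Theorems 7.6 and 7.7]{Pu08}
says that $Y$ then solves a unique $q'$-difference equation on $X$ for every $q'$
with $|q'-1|\,s_X<r$, and that this equation depends analytically on $q'$. It
also solves a differential equation. Passing from one equation to another gives
equivalences of categories \cite[Corollary 7.9]{Pu08}, provided that at a root of
unity one remembers the connection too. We prove all these statements, with the
same radii and for the same fields and affinoids.

\subsection*{The work of Di Vizio, Pulita, Le Stum and Quir\'os}
Andr\'e and Di Vizio \cite{ADV} obtained the first such equivalence, for
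equations with Frobenius structure over the Robba ring, from local monodromy
theorems. The general proofs known to us go through a twisted differential
calculus.

Di Vizio \cite[\S1]{DV} expands analytic functions on a disc in the polynomials
$(x-y)_{q,k}$ and multiplies these expansions by a twisted Leibniz formula.
Pulita builds on this calculus \cite[Lemma 5.3, Remark 5.4]{Pu08}. He shows that
$\det Y$ has no zeros by means of a twisted order of vanishing, and then obtains
the cocycle relation by $q$-differentiating $Y(x,y)Y(z,y)^{-1}$
\cite[Lemmas 5.15 and 5.16]{Pu08}. Morphisms are treated separately, through
tensor products of modules trivialized by a difference algebra
\cite[\S\S3--4]{Pu08}. His later paper \cite{Pu17} extends the deformation to
curves in the language of stratifications.

Le Stum and Quir\'os \cite{LSQ} take another route. They construct rings of
twisted differential operators of given radius and show that these do not depend
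on the twist. Hou\'edry \cite{Ho} extends this to several variables. Their
results cover more general bases, and also cohomology; we do not consider these
extensions.

\subsection*{The generic $q$-Taylor solution as an interpolation series}
Put $A_m(y)=A(q^{m-1}y)\cdots A(qy)A(y)$. The recursion defining the coefficients
of $Y$ is the recursion for divided differences, so $Y(\cdot,y)$ is the Newton
series that takes the value $A_m(y)$ at $q^my$. Hence every solution $Z$
satisfies
\[
Z(x)=Y(x,y)\,Z(y)
\]
at the points $x=q^my$. These accumulate at $y$, so the formula holds for all
$x$ in the disc. The theorem consists of special cases of it. The choice
$Z=Y(\cdot,z)$ gives the cocycle relation, and with it the invertibility of $Y$.
The choice $x=q'y$ gives the $q'$-difference equation, and the derivative at
$x=y$ gives the differential equation. Applied to the image of a solution under
a morphism, the formula gives full faithfulness. Thus we need no algebra of
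twisted series, no lemma on the determinant, no tensor constructions and no ring
of operators.

Several ingredients are borrowed. The use of $Y$ as a bridge and the formula
$A(Q,T)=Y(QT,T)$ are Pulita's. The closest earlier argument is in
\cite[\S3]{DV}, where the values $Y(q^my,y)$ are computed and the change of base
point on a single disc is noted, within the twisted calculus. Here those values
come first and replace that calculus. The link between $q$-Taylor series and
Newton series is well known (see e.g.\ \cite{EM}), and the $p$-adic interpolation
of iterates goes back to Skolem (see \cite{Po}).

\subsection*{Structure of the paper}
Sections \ref{s:not} and \ref{s:mod} fix notation and recall the categories. The
substance of the proof is the two propositions of Section \ref{s:tay}. Section
\ref{s:prop} deduces the theorem, and then its variants over the Robba ring and
over $\Hd_K$. No result of the papers discussed above is used.

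\section{Notation}\label{s:not}

\subsection{Affinoids}
Let $K$ be a complete ultrametric field of mixed characteristic $(0,p)$, and let
\[
X=\D^+(c_0,R_0)-\bigcup_{i=1}^{\ell}\D^-(c_i,R_i),\qquad
s_X=\max(|c_0|,R_0),\qquad r_X=\min_{0\leq i\leq \ell}R_i,
\]
with $c_i\in K$. Points are taken in a complete algebraically closed extension
$\Omega$ of $K$ over which $X$ is not empty. Let $\B=\mathcal{H}_K(X)$ be the
completion, for the sup norm $\|\cdot\|$, of the ring of elements of $K(T)$ with
no pole on $X$. The norm of a matrix is the largest norm of an entry.

Fix $r$ with $0<r\leq r_X$, and put
\[
\D=\D^-(1,r/s_X),\qquad \D_K=\D\cap K,\qquad
\U_r=\{(x,y)\in X\times X : |x-y|<r\}.
\]
Since $r\leq s_X$, the disc $\D$ is a multiplicative group. The discs
$\Delta_y=\D^-(y,r)$, for $y\in X$, are contained in $X$; we call them the
\emph{$r$-discs}. As $|x|\leq s_X$ on $X$, each $r$-disc is stable under
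multiplication by $\D$. An \emph{analytic function} on an $r$-disc is a
convergent power series over $\Omega$; it may be expanded around any point of the
disc.

Every $b\in\B$ is analytic on each $r$-disc, and $b^{(j)}/j!$ is an element of
$\B$ of norm at most $r^{-j}\|b\|$. This is Cauchy's inequality when $b$ is
rational, and it passes to the completion. The operators $\delta_1=T\,d/dT$ and
$\sigma_q:b(T)\mapsto b(qT)$, for $q\in\D_K$, act on $\B$.

\subsection{Functions near the diagonal}\label{ss:O}
The ring $\Or$ of analytic functions on $\U_r$ consists of the series
\[
f(x,y)=\sum_{j\geq0}b_j(y)(x-y)^j,\qquad b_j\in\B,\qquad
\|b_j\|\rho^j\to0\ \text{ for all }\rho<r .
\]
It is complete for the norms $|f|_\rho=\max_j\|b_j\|\rho^j$. By Cauchy's
inequality, $b(x)\in\Or$ and $|b(x)|_\rho\leq\|b\|$ for $b\in\B$. So
$f(y,x)=\sum b_j(x)(y-x)^j$ also belongs to $\Or$. Since $\|T\|\leq s_X$, the
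substitution
\begin{equation}\label{subst}
f\longmapsto f(QT,T)=\sum_{j\geq 0} b_j(T)\,T^j(Q-1)^j
\end{equation}
is a ring homomorphism from $\Or$ to the analytic functions on $\D\times X$.

We allow $0\in X$. The elements of $\Or$ are continuous and $X-\{0\}$ is dense in
$X$, so it will be enough to check identities for $y\neq0$.

\subsection{Divided differences}
Given distinct nodes $x_0,x_1,\ldots\in\Omega$ and values $v_0,v_1,\ldots$ in an
$\Omega$-vector space, one sets $[v_i]=v_i$ and
\begin{equation}\label{dd}
[v_i,\ldots,v_{k}]=\frac{[v_{i+1},\ldots,v_{k}]-[v_i,\ldots,v_{k-1}]}{x_{k}-x_i}
\qquad(i<k).
\end{equation}
This is a linear combination of $v_i,\ldots,v_k$. We use two classical formulas
(see \cite{dB}). They are identities between rational functions of the nodes with
integer coefficients, so they hold over $\Omega$. The first is Newton's formula
\begin{equation}\label{newton}
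v_m=\sum_{k=0}^{m}[v_0,\ldots,v_k]\,(x_m-x_0)\cdots(x_m-x_{k-1}).
\end{equation}
The second says that, for the values $v_m=(x_m-x_0)^j$,
\begin{equation}\label{power}
[v_0,\ldots,v_k]=h_{j-k}(0,\,x_1-x_0,\ldots,x_k-x_0),
\end{equation}
where $h_d$ is the sum of all monomials of degree $d$, and $h_d=0$ for $d<0$.

\section{$\sigma$-modules and $(\sigma,\delta)$-modules}\label{s:mod}

\subsection{Modules and their matrices}
Let $S\subseteq\D_K$. A \emph{$\sigma$-module over $S$} is a finite free
$\B$-module $\M$ on which the group generated by $S$ acts, each $q$ by a
$\sigma_q$-semilinear automorphism $\sigma_q^\M$. A
\emph{$(\sigma,\delta)$-module over $S$} carries in addition a connection
$\delta_1^\M$ relative to $\delta_1$. Morphisms are the $\B$-linear maps that
commute with all these operators.

Write a basis of $\M$ as a column $\e$ of length $n$, and let
$\sigma_q^\M\e=A(q,T)\e$ and $\delta_1^\M\e=G(T)\e$. The group law reads
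\begin{equation}\label{law}
A(1,T)=\Id,\qquad A(qq',T)=A(q',qT)\,A(q,T).
\end{equation}
The \emph{equations of $\M$} are
\[
Z(qx)=A(q,x)Z(x)\quad(q\in S),\qquad\text{and}\qquad xZ'(x)=G(x)Z(x)
\]
if there is a connection. A linear map $\M\to\wt\M$, $\e\mapsto F\,\wt\e$,
commutes with $\sigma_q$, respectively with $\delta_1$, if and only if
\begin{equation}\label{mor}
F(qT)\wt A(q,T)=A(q,T)F(T),\qquad\text{respectively}\qquad
\delta_1(F)+F\wt G=GF .
\end{equation}
In that case $\wt Z\mapsto F\wt Z$ carries solutions of the corresponding
equation of $\wt\M$ to solutions of that of $\M$.

\subsection{Solutions}
A \emph{solution} of an equation on an $r$-disc is a matrix $Z$ of analytic
functions on that disc, with $n$ rows, that satisfies the equation.

\begin{definition}
A \emph{generic solution} of an equation is a matrix $Y\in M_n(\Or)$ such that,
for every $y\in X$, one has $Y(y,y)=\Id$ and $Y(\cdot,y)$ is a solution on
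$\Delta_y$.
\end{definition}

\begin{definition}
An equation is \emph{determining} if it has one of the two forms
\begin{align}
Z(qx)&=A(x)Z(x), && A\in GL_n(\B),\quad q\in\D_K\text{ not a root of unity},
\label{Eq}\\
xZ'(x)&=G(x)Z(x), && G\in M_n(\B).\label{E1}
\end{align}
\end{definition}

\section{Taylor solutions}\label{s:tay}

\subsection{The generic Taylor solution}
For the equation \eqref{Eq}, let $d_q=(\sigma_q-1)/((q-1)T)$, and let $H_k$ be
the matrices for which $d_q^kZ=H_kZ$. Thus $H_0=\Id$ and
$H_{k+1}=(\sigma_q(H_k)A-H_k)/((q-1)T)$. The matrices $C_k=H_k/[k]_q^!$, where
$[k]_q^!=\prod_{i=1}^k\frac{q^i-1}{q-1}$, therefore satisfy
\begin{equation}\label{rec}
C_0=\Id,\qquad C_{k+1}(y)=\frac{C_k(qy)A(y)-C_k(y)}{q^{k+1}y-y}.
\end{equation}
We also put $A_0=\Id$ and $A_m(y)=A(q^{m-1}y)\cdots A(qy)A(y)$.

For the equation \eqref{E1}, put $q=1$ and $C_k=G_{[k]}/k!$, where the $G_{[k]}$
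are the matrices for which $Z^{(k)}=G_{[k]}Z$. Thus $G_{[0]}=\Id$ and
$G_{[k+1]}=G_{[k]}'+G_{[k]}G/T$.

\begin{definition}[cf.\ {\cite[Definitions 5.9, 5.11, 5.13]{Pu08}}]
The \emph{Taylor series} of a determining equation is
\[
\sum_{k\geq0}C_k(y)\,(x-y)_{q,k},\qquad
(x-y)_{q,k}=(x-y)(x-qy)\cdots(x-q^{k-1}y).
\]
It \emph{converges on $\U_r$} if the $C_k$ lie in $M_n(\B)$ (which is automatic
when $0\notin X$) and $\|C_k\|\rho^k\to0$ for all $\rho<r$.
\end{definition}

For $|q-1|\,s_X\leq\rho<r$, each factor $x-q^iy=(x-y)+(1-q^i)y$ has norm
$|\cdot|_\rho$ equal to $\rho$. So a convergent Taylor series has a sum in
$M_n(\Or)$.

\subsection{Properties of generic solutions}

\begin{lemma}\label{zeros}
Let $q\in\D$ not be a root of unity, and let $y\in X-\{0\}$. An analytic function
on $\Delta_y$ that vanishes at $q^my$ for all $m\geq0$ is zero.
\end{lemma}

\begin{proof}
For $|u-1|<1$ the binomial formula gives $|u^p-1|\leq|u-1|\max(|p|,|u-1|)$. So
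the points $q^{p^i}y$, which differ from $y$, tend to $y$. But a nonzero power
series $(x-y)^k(a_0+a_1(x-y)+\cdots)$, with $a_0\neq0$, has no zero $x\neq y$
close to $y$.
\end{proof}

\begin{proposition}\label{key}
Let $Y$ be a generic solution of a determining equation, and let $Z$ be any
solution on an $r$-disc $\Delta$. Then
\begin{equation}\label{star}
Z(x)=Y(x,y)\,Z(y)\qquad\text{for all }x,y\in\Delta .
\end{equation}
In particular the generic solution is unique, it lies in $GL_n(\Or)$, and
\begin{equation}\label{cocycle}
Y(x,z)=Y(x,y)\,Y(y,z)\qquad\text{for all }x,y,z\in\Delta .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $y\neq0$. The matrix $W(x)=Z(x)-Y(x,y)Z(y)$ is a solution on
$\Delta$, and $W(y)=0$. For \eqref{Eq} we get $W(q^my)=A_m(y)W(y)=0$ for all $m$,
so $W=0$ by Lemma \ref{zeros}. For \eqref{E1} we get
$W^{(k)}(y)=G_{[k]}(y)W(y)=0$ for all $k$, so again $W=0$.

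Taking $Z=Y_1(\cdot,y)$, for another generic solution $Y_1$, gives $Y_1=Y$.
Taking $Z=Y(\cdot,z)$ gives \eqref{cocycle}. For $z=x$ this shows that $Y(y,x)$,
which lies in $M_n(\Or)$, is the inverse of $Y(x,y)$.
\end{proof}

\subsection{Interpolation of the iterates}

\begin{proposition}\label{interp}
A determining equation has a generic solution if and only if its Taylor series
converges on $\U_r$. The generic solution is then the sum of that series.
\end{proposition}

\begin{proof}
For \eqref{E1} this is Taylor's formula: at each $y\neq0$ the series is the
unique formal solution in powers of $x-y$ with constant term $\Id$.

Consider \eqref{Eq}. For $y\neq0$ take the nodes $x_m=q^my$. We claim that
\begin{equation}\label{claim}
C_k(y)=[A_0(y),\ldots,A_k(y)].
\end{equation}
This is clear for $k=0$. If it holds for $k$ and all $y\neq 0$, then
$C_k(qy)A(y)=[A_1(y),\ldots,A_{k+1}(y)]$, because $A_m(qy)A(y)=A_{m+1}(y)$. So
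\eqref{rec} is the recursion \eqref{dd}, and the claim holds for $k+1$.

Suppose that the Taylor series converges, with sum $Y$. Then $Y(y,y)=\Id$. By
\eqref{claim} and Newton's formula \eqref{newton}, $Y(q^my,y)=A_m(y)$ for
$y\neq0$. Hence $Y(qx,y)-A(x)Y(x,y)$ vanishes at every $x=q^my$, and it is zero
by Lemma \ref{zeros}. So $Y$ is a generic solution.

Conversely, let $Y=\sum_j b_j(y)(x-y)^j$ be a generic solution. The equation
gives $A_m(y)=Y(q^my,y)=\sum_jb_j(y)(x_m-x_0)^j$. By \eqref{claim} and
\eqref{power}, for $y\neq0$,
\[
C_k(y)=\sum_{j\geq k}b_j(y)\;h_{j-k}\bigl(0,(q-1)y,\ldots,(q^k-1)y\bigr).
\]
For $|q-1|\,s_X\leq\rho<r$, the $j$-th term has norm at most
$\|b_j\|\rho^{j-k}$. Therefore $C_k\in M_n(\B)$, and
$\|C_k\|\rho^k\leq\sup_{j\geq k}\|b_j\|\rho^j$ tends to $0$. The Taylor series
thus converges, and its sum is $Y$ by uniqueness.
\end{proof}

\section{The Propagation Theorem}\label{s:prop}

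\subsection{Taylor admissible modules}
Let $S\subseteq\D_K$. When we speak of $\sigma$-modules we assume that some
element of $S$ is not a root of unity. For $(\sigma,\delta)$-modules $S$ is
arbitrary. In both cases one of the equations of the module is determining.

\begin{definition}[cf.\ {\cite[Definition 7.1]{Pu08}}]
A module over $S$ is \emph{Taylor admissible with radius at least $r$} if its
equations have a common generic solution $Y\in M_n(\Or)$. The full subcategories
of such modules are written $\sigma\Mod^{[r]}_S$ and
$(\sigma,\delta)\Mod^{[r]}_S$. The superscript $\mathrm{adm}$ denotes the union
over all $r\leq r_X$ with $S\subseteq\D^-(1,r/s_X)$.
\end{definition}

By Proposition \ref{interp}, admissibility means that the Taylor series of one
(equivalently, of each) determining equation of the module converges on $\U_r$
and solves all the other equations. It does not depend on the basis, since a
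change of basis $F\in GL_n(\B)$ replaces $Y$ by $F(x)Y(x,y)F(y)^{-1}$. For
$S=\{q\}$ we write $\sigma_q\Mod^{[r]}$ and $(\sigma_q,\delta_q)\Mod^{[r]}$. For
$q=1$ the latter is the category $\delta_1\Mod^{[r]}$ of differential modules.

\subsection{Propagation Theorem}

\begin{theorem}[First form]\label{first}
\leavevmode
\begin{enumerate}
\item For $S\subseteq\D_K$ as above, the forgetful functors
\[
\sigma\Mod^{[r]}_S\;\longleftarrow\;(\sigma,\delta)\Mod^{[r]}_{\D_K}
\;\longrightarrow\;(\sigma,\delta)\Mod^{[r]}_S
\]
are isomorphisms of categories.
\item If $q\in K$ is not a root of unity, restriction is an equivalence
\[
\bigcup_U\sigma\Mod^{\mathrm{adm}}_U\;\xrightarrow{\ \sim\ }\;
\sigma_q\Mod^{\mathrm{adm}},
\]
where the union is the direct limit over the open neighbourhoods $U$ of $q$ in
$K$. The same holds for $(\sigma,\delta)$-modules, and then $q$ may be a root of
unity.
\end{enumerate}
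\end{theorem}

We deduce this from the following statement about matrices.

\begin{theorem}[Second form]\label{second}
Consider a determining equation whose Taylor series converges on $\U_r$, with sum
$Y$. Put
\[
A(Q,T)=Y(QT,T),\qquad G(T)=\frac{\partial A}{\partial Q}(1,T).
\]
\begin{enumerate}
\item The matrix $A(Q,T)$ is analytic and invertible on $\D\times X$ and
satisfies \eqref{law}. Moreover $G\in M_n(\B)$.
\item Every solution $Z$ of the given equation on an $r$-disc, in particular
every $Y(\cdot,y)$, satisfies
\[
Z(q'x)=A(q',x)Z(x)\quad\text{for all }q'\in\D,\qquad xZ'(x)=G(x)Z(x).
\]
Thus $A(q',x)=Z(q'x)Z(x)^{-1}$ for any invertible solution $Z$.
\item If $Y(q'x,y)=P(x)Y(x,y)$ on $\U_r$, then $P=A(q',T)$. If
$x\,\partial_xY(x,y)=P(x)Y(x,y)$, then $P=G$. So $A(Q,T)$ and $G$ are the only
matrices with property \textup{ii)}, and the given equation is one of those in
\textup{ii)}. In case \eqref{Eq} this says that $A(q,T)=A(T)$.
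\item Let $\wt Y,\wt A,\wt G$ come from a second such equation for the same
operator. If a matrix $F$ over $\B$ satisfies \eqref{mor} for that operator, then
it satisfies \eqref{mor} for $\delta_1$ and for every $q'\in\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{interp}, $Y$ is a generic solution, so Proposition \ref{key}
applies.

i) Apply the homomorphism \eqref{subst} to $Y\in GL_n(\Or)$. The matrix $G$ is
the coefficient of $Q-1$. The law \eqref{law} is \eqref{cocycle} at the points
$qq'T$, $qT$, $T$.

ii) The first identity is \eqref{star} at the pair $(q'x,x)$. The second is its
derivative with respect to $q'$ at $q'=1$.

iii) Put $x=y$.

iv) The matrix $F(x)\wt Y(x,y)$ is a solution of the first equation on
$\Delta_y$. So \eqref{star} gives $F(x)\wt Y(x,y)=Y(x,y)F(y)$. At $x=q'y$ this is
the first relation of \eqref{mor}, and its derivative at $q'=1$ is the second.
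\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
i) Let $\M$ be an object of either target category, with generic solution $Y$ in
some basis. Apply Theorem \ref{second} to a determining equation of $\M$. By its
parts i) and ii), the matrices $A(q',T)$ and $G$ make $\M$ an object of
$(\sigma,\delta)\Mod^{[r]}_{\D_K}$. By part iii), this structure extends the
given one. It is the only admissible extension: the generic solution of any other
is $Y$ by Proposition \ref{key}, so its matrices are the same by part iii).
Finally, by part iv), every morphism in the target category commutes with all the
new operators.

ii) An admissible module at $q$ has radius at least $r$ for some $r$ with
$q\in\D_K$. By i) it extends to the neighbourhood $U=\D_K$. Two objects of the
union can be restricted to a common $U$ and given a common $r$, the smaller of
their two radii. By i), the morphisms between them over $U$, or over any smaller
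neighbourhood of $q$, are the same as at $q$.
\end{proof}

The proof shows that an admissible module is analytic in $q'$, and that its
connection is the derivative of $q'\mapsto\sigma_{q'}^\M$ at $1$.

\begin{corollary}[Confluence and deformation]\label{conf}
Let $0<r\leq r_X$.\footnote{The condition $s_X<r$ printed in
\cite[Corollary 7.9]{Pu08} is incompatible with $r\leq r_X$. It is not needed.}
Let $q,q'\in\D_K$, with $q$ not a root of unity. There are equivalences
\[
\sigma_q\Mod^{[r]}\;\simeq\;\delta_1\Mod^{[r]}\;\simeq\;
(\sigma_{q'},\delta_{q'})\Mod^{[r]}
\]
that preserve the underlying module, the generic solution, and the solutions on
every $r$-disc. In particular, a function on an $r$-disc solves an admissible
$q$-difference equation if and only if it solves the corresponding differential
equation.
\end{corollary}

\begin{proof}
Use Theorem \ref{first} i) with $S=\{q\}$, $\{1\}$, $\{q'\}$. For the solutions,
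apply Theorem \ref{second} ii) to each determining equation in turn.
\end{proof}

\subsection{Propagation over $\R_K$ and $\Hd_K$}
The main theorem is now proved. We add the variants of \cite[\S7.4]{Pu08}, which
reduce to it. Let $\R_K$ (resp.\ $\Hd_K$) be the ring of Laurent series over $K$
that converge on some annulus $1-\varepsilon<|x|<1$ (resp.\
$1-\varepsilon<|x|<1+\varepsilon$). Write
$|\sum a_iT^i|_{(0,\lambda)}=\sup_i|a_i|\lambda^i$.

Now let $0<r\leq1$. Consider over one of these rings a differential equation, or
a $q$-difference equation with $|q-1|<r$ and $q$ not a root of unity, and put
\[
R(\lambda)=\liminf_k|C_k|_{(0,\lambda)}^{-1/k}.
\]
We say that the equation has \emph{radius at least $r$} if
$\liminf_{\lambda\to1^-}R(\lambda)\geq r$ (resp.\ $R(1)\geq r$).

\begin{corollary}
For such an equation of radius at least $r$, the matrix $G$ and the matrices
$A(q',T)$, for $q'\in K$ with $|q'-1|<r$, have entries in $\R_K$ (resp.\
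$\Hd_K$). They define a $(\sigma,\delta)$-module whose determining equations all
have radius at least $r$, the same generic solution and the same morphisms. In
particular $\sigma_q\Mod^{[r]}\simeq\delta_1\Mod^{[r]}$ over both rings.
\end{corollary}

\begin{proof}
Fix $\tau$ with $\max(|q-1|,|q'-1|)<\tau<r$. We first check that
$R(\lambda)\geq\tau$ for $\lambda$ near $1$. Over $\R_K$, where $\lambda<1$, this
is the hypothesis. Over $\Hd_K$, the log-convexity of the norms gives
$R(\beta^t)\geq R(1)^{1-t}R(\beta)^t$ for $0\leq t\leq1$ and $\beta$ on either
side of $1$, so it suffices to see that $R(\beta)>0$. The recursions give
$|C_k|_{(0,\beta)}\leq c^k/|k!|\leq(c/|p|)^k$ for some constant $c$. In the
$q$-difference case we use here that $|q^k-1|/|k|$ has a positive lower bound: it
depends only on $v_p(k)$, and is constant for $v_p(k)$ large.

Let $X=\{\alpha\leq|x|\leq\beta\}$, with $\alpha\leq\beta$ close to $1$ (and
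$\beta<1$ over $\R_K$). Then $r_X=\alpha>\tau$, $s_X=\beta$, and
$\|\cdot\|=\max(|\cdot|_{(0,\alpha)},|\cdot|_{(0,\beta)})$. So the Taylor series
converges on $\U_\tau$, and $q,q'\in\D^-(1,\tau/s_X)$. Apply Theorem \ref{second}
on each such $X$, with $\tau$ in place of $r$. The series that define $A(q',T)$
and $G$ depend neither on $X$ nor on $\tau$. Hence these matrices have entries in
the ring, and \eqref{law} and \eqref{mor} hold there. By Proposition
\ref{interp}, the new determining equations satisfy $R(\lambda)\geq\tau$ on all
these annuli. Now let $\tau$ tend to $r$.
\end{proof}

\end{document}
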